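# Smooth contractions of generic torus orbit closures in flag Bott manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroki, Lee, Song and Suh proved that the generic torus orbit closure in the flag Bott manifold associated to a generalized Bott manifold $B$ is an iterated blow-up of $B$. We prove that, for the generic orbit closure $X$ in *any* flag Bott manifold, *every* birational morphism from $X$ onto a smooth variety is a composition of blow-ups with smooth centres. This holds in Lie types $\mathsf A,\mathsf B,\mathsf C,\mathsf G_2$ and fails in every other type. We also determine, in all types, when $X$ admits a birational morphism onto a generalized Bott manifold. In type $\mathsf A$ this gives the converse of their theorem.

## 1. Introduction

We work over $\mathbb C$. A *smooth blow-up* is a blow-up along a smooth irreducible centre. A *generalized Bott manifold* is obtained from a point by repeatedly projectivizing sums of line bundles. It is a *Bott manifold* if all the fibres are $\mathbb P^1$.

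### Setting

For $1\le j\le m$ let $G_j$ be a simple adjoint group, with maximal torus $T_j$, root system $R_j$, cocharacter lattice $N_j$ and full flag variety $\mathfrak F_j$. We use Bourbaki's numbering, and we regard $\mathsf C_2$ as $\mathsf B_2$ and $\mathsf D_3$ as $\mathsf A_3$.

A *flag Bott tower* is a sequence
$$F_0=\mathrm{pt},\qquad F_j=\mathcal P_j\times^{T_j}\mathfrak F_j,$$
where $\mathcal P_j$ is a principal $T_j$-bundle over $F_{j-1}$. If all $R_j$ have type $\mathsf A$, then $F_j$ is the flag bundle of a sum of line bundles, and these are exactly the towers of [KLSS]. Other Lie types were introduced in [KKLS].

The Schubert divisors $D_{l,i}\subset\mathfrak F_l$ give divisors $\mathcal D_{l,i}=\mathcal P_l\times^{T_l}D_{l,i}$. Their pull-backs, for $l<j$, form a basis of $\operatorname{Pic}F_{j-1}$. Hence
$$[\mathcal P_j]=\sum_{l<j}\sum_i\mathcal D_{l,i}\otimes a^j_{l,i}\ \in\ \operatorname{Pic}F_{j-1}\otimes N_j$$
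for unique $a^j_{l,i}\in N_j$. Define the *twisting set* of stage $l$ by
$$J_l=\{i: a^j_{l,i}\neq0\text{ for some }j>l\}.$$
In particular $J_m=\emptyset$.

The torus $T_1\times\dots\times T_m$ acts on $F_m$: the action on $F_{j-1}$ lifts to $\mathcal P_j$, and $T_j$ acts on the fibres. A point of $\mathfrak F_j$ is *generic* if it lies on no Weyl translate of a Schubert divisor. A point of $F_m$ is generic if it is generic in the fibre at each stage. **Throughout, $X$ is the closure of a generic orbit in $F_m$.**

### Previous results

* Kuroki, Lee, Song and Suh [KLSS, Theorem 1.2] associate a type $\mathsf A$ flag Bott manifold to each generalized Bott manifold $B$. They prove that in this case $X\to B$ is a composition of smooth blow-ups.
* Lee and Suh [LS] compute the fan of $X$ for every tower of type $\mathsf A$ and show that $X$ is smooth. Their theorem does not address blow-ups.
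* Machacek [M] proves strong factorization for smooth fans refined by the braid fan. The case $m=1$, $R_1=\mathsf A_n$ of Theorem A(1) below is due to him.

Oda's strong factorization conjecture is known in weighted form [AP], and a recent preprint proves it in dimension three [O3]. Those results allow the source to be blown up further, so they do not factor a given morphism.

### New results

Say that a smooth complete variety has the *factorization property* if every birational morphism from it onto a smooth complete variety is a composition of smooth blow-ups. The target is not assumed to be toric or projective.

**Theorem A.**

1. *If every $R_j$ has type $\mathsf A$, $\mathsf B$, $\mathsf C$ or $\mathsf G_2$, then $X$ has the factorization property, and the centres are torus-invariant.*
2. *If some $R_l$ has any other type and $J_l=\emptyset$, then $X$ does not have the factorization property.*

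*Thus the property holds for all towers with given root systems if and only if these have types $\mathsf A,\mathsf B,\mathsf C,\mathsf G_2$.*

The theorem of [KLSS] concerns one morphism for each associated tower. Part (1) covers all towers and all smooth targets.

**Theorem B.** *Consider the following conditions.*

* **(a)** *$X$ is obtained from a Bott manifold by blowing up smooth invariant centres of codimension two.*
* **(b)** *$X$ is obtained from a generalized Bott manifold by smooth blow-ups.*
* **(c)** *$X$ has a birational morphism onto a generalized Bott manifold.*
* **(d)** *For each $l$, either $J_l=\emptyset$, or $(R_l,J_l)$ is one of $(\mathsf A_n,\{1\})$, $(\mathsf A_n,\{n\})$, $(\mathsf B_n,\{n\})$.*

*In all Lie types, (a)⇒(b)⇒(c)⇔(d). If no $R_j$ has type $\mathsf E$, all four conditions are equivalent.*

No compatibility with the tower is assumed in (c).

**Corollary C.** *In type $\mathsf A$, the variety $X$ is an iterated smooth blow-up of some generalized Bott manifold if and only if the tower becomes an associated tower in the sense of [KLSS] after some stages $\mathcal F\ell(V)$ are rewritten as $\mathcal F\ell(V^*)$.*

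For example, take the $\mathbb P^1$-bundle over $\mathcal F\ell(3)$ given in [KLSS] by the matrix $\left[\begin{smallmatrix}c_1&c_2&0\\0&0&0\end{smallmatrix}\right]$. Its twisting coefficients are $c_1-c_2$ and $c_2$, up to sign. So $X$ is a blow-up of a generalized Bott manifold exactly when $c_2(c_1-c_2)=0$.

We do not settle (d)⇒(b) when a stage has type $\mathsf E$.

## 2. Fans

A *generator* of a fan is the primitive vector of one of its rays. An *edge* is a pair of generators spanning a cone. A *star subdivision* always means the subdivision of a smooth fan at the sum of the generators of one of its cones. It corresponds to blowing up an orbit closure whose codimension is the dimension of that cone [CLS, §3.3].

For a maximal cone $\delta$ of a smooth complete fan, $(\beta_u)$ denotes the basis dual to the generators $u$ of $\delta$. This basis depends on $\delta$. A star subdivision along a face $\gamma$ of $\delta$ creates a wall in $\delta$, inside $\ker(\beta_u-\beta_v)$, for each pair of generators $u,v$ of $\gamma$.

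**Lemma 2.1.** *Let $f:X_\Sigma\to Y$ be a birational morphism of smooth complete varieties, with $X_\Sigma$ toric. Then $f$ is the toric morphism given by a smooth coarsening $\Delta$ of $\Sigma$. It is a composition of smooth blow-ups if and only if $\Sigma$ is obtained from $\Delta$ by star subdivisions.*

*Proof.* Blanchard's lemma [BSU, Proposition 4.2.1] says that an action of a connected algebraic group descends along a proper morphism with $f_*\mathcal O=\mathcal O$. So $f$ is equivariant. It is an isomorphism on the open orbit, so $Y$ is toric.

The same applies to every intermediate variety in a factorization. The centre of a nontrivial blow-up is the locus over which it is not an isomorphism. Each centre is therefore an orbit closure. ∎

Let $\pi:N\to N_1$ be a surjection of lattices with kernel $N'$. Let $\Sigma_1$ and $\Sigma'$ be smooth complete fans in $N_1$ and $N'$. Let $\Phi:(N_1)_{\mathbb R}\to N_{\mathbb R}$ be a section of $\pi$ that is linear on each cone of $\Sigma_1$ and maps $N_1$ into $N$. Put
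$$\Sigma_1\ltimes\Sigma'=\{\Phi(\sigma)+\sigma':\sigma\in\Sigma_1,\ \sigma'\in\Sigma'\}.$$
This is the standard fan of a toric bundle [CLS, §§3.3, 7.3]. For the bundle associated to the torus bundle $\sum_uD_u\otimes c_u$, one has $\Phi(u)=(u,c_u)$, up to an overall sign convention that plays no role here.

Since $\Phi$ is linear on cones, we have:

> **(Lifting)** A star subdivision of $\Sigma_1$ or of $\Sigma'$ induces a star subdivision of $\Sigma_1\ltimes\Sigma'$ along a cone of the same dimension.

For a root system $R$ with Weyl group $W$, let $\Sigma(R)$ be the fan of Weyl chambers in the lattice dual to the root lattice. Let $C$ be the dominant chamber, and put
$$\psi_i(x)=\max_{w\in W}\langle w\varpi_i-\varpi_i,x\rangle .$$
The generic orbit closure in the flag variety is the smooth toric variety of $\Sigma(R)$ [K, D]. With the appropriate choice of Borel subgroup, the $i$-th Schubert divisor restricts to $\sum_u\psi_i(u)D_u$. Indeed, along the one-parameter subgroup $u$, the extremal Plücker coordinates scale by $t^{-\langle w\varpi_i,u\rangle}$.

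Let $N=\bigoplus N_j$. For $x\in(N_l)_{\mathbb R}$ define
$$\Phi_l(x)=x+\sum_{j>l}\sum_i\psi_{l,i}(x)\,a^j_{l,i}.$$
If $\Delta_l$ are smooth complete fans on whose cones the $\Phi_l$ are linear, write $[\Delta_1,\dots,\Delta_m]$ for the fan of cones $\sum_l\Phi_l(\delta_l)$ with $\delta_l\in\Delta_l$. It equals $\Delta_1\ltimes[\Delta_2,\dots,\Delta_m]$.

In type $\mathsf A$, the fan in the next lemma is that of [LS].

**Lemma 2.2.** *The fan of $X$ is $[\Sigma(R_1),\dots,\Sigma(R_m)]$. The map $\Phi_l$ has the same linear extension on the adjacent chambers $wC$ and $ws_iC$ if and only if $i\notin J_l$.*

*Proof.* Let $X_j$ be the orbit closure in $F_j$. The group $T_j$ acts transitively on the fibres of $\mathcal P_j$, so
$$X_j=\mathcal P_j|_{X_{j-1}}\times^{T_j}X_{\Sigma(R_j)}.$$
The restriction of $\mathcal D_{l,i}$ to $X_{j-1}$ has coefficient $\psi_{l,i}(u)$ at the ray lifting a generator $u$ of $\Sigma(R_l)$. It has coefficient zero at the rays from other stages. The first claim follows by induction.

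On $wC$ we have $\psi_k=w\varpi_k-\varpi_k$. On passing to $ws_iC$, this form changes only if $k=i$, and then by $-w\alpha_i$. This gives the second claim. ∎

## 3. Smooth coarsenings of a toric bundle

A coarsening of a bundle fan need not be a bundle fan. We show that a smooth one becomes a bundle fan after explicit star subdivisions.

**Proposition 3.1.** *Let $\Delta$ be a smooth coarsening of $\Sigma=\Sigma_1\ltimes\Sigma'$. There are smooth coarsenings $\Delta_1$ of $\Sigma_1$ and $\Delta'$ of $\Sigma'$ with the following properties.*

1. *The map $\Phi$ is linear on the cones of $\Delta_1$, and $\Delta'=\{\delta\cap N'_{\mathbb R}:\delta\in\Delta\}$. If $\delta$ is maximal, so is $\delta'=\delta\cap N'_{\mathbb R}$.*
2. *Each generator $w$ of $\Delta'$ is the sum of the set $I_w$ of generators of a cone of $\Delta$. If $v\ne w$ lie in a common cone, then $I_v\cap I_w=\emptyset$.*
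3. *The cones $\Phi(\sigma)$, for $\sigma\in\Delta_1$, are exactly the cones of $\Delta$ containing no $I_w$.*
4. *Star subdivision of $\Delta$ along all the $I_w$, in any order, gives $\Delta_1\ltimes\Delta'$.*

*Proof.* Every point of $N_{\mathbb R}$ is uniquely of the form $\Phi(x)+y$ with $y\in N'_{\mathbb R}$. Each cone $\delta\in\Delta$ is convex and is a union of cones of $\Sigma$. Therefore
$$\Phi(x)+y\in\delta\iff\Phi(x)\in\delta\ \text{ and }\ y\in\delta.\tag{1}$$

Let $\delta$ be maximal, and choose a maximal $\sigma\in\Sigma_1$ with $\Phi(\sigma)\subset\delta$. Put $L=\operatorname{span}\Phi(\sigma)$. Since $\Phi$ is integral,
$$N=(L\cap N)\oplus N'.\tag{2}$$
For $x\in\operatorname{int}\sigma$, equation (1) shows that $\delta$ coincides with $L+\delta'$ near $\Phi(x)$. The cone $\delta'$ contains no line. So the smallest face $\tau$ of $\delta$ containing $\Phi(\sigma)$ spans $L$, and $\delta'$ maps isomorphically onto the image of $\delta$ in $N_{\mathbb R}/L$. By (2) we obtain:

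> (∗) The cones $\pi(\tau)$ and $\delta'$ are smooth and full-dimensional. The forms $\beta_u|_{N'}$, for generators $u$ of $\delta$ outside $\tau$, are the basis dual to the generators of $\delta'$.

In particular $\Delta'$ is a smooth coarsening of $\Sigma'$.

Let $\Gamma$ be the image of $\Phi$. Since $\tau\cap N'_{\mathbb R}=0$, equation (1) gives $\tau\subset\Gamma$. The cones $\tau$ obtained in this way cover $\Gamma$, and $\pi$ maps $\Gamma$ bijectively onto $(N_1)_{\mathbb R}$. Their images and the faces of these images therefore form a smooth coarsening $\Delta_1$ of $\Sigma_1$, on whose cones $\Phi$ is linear. This proves part 1.

By (1), each maximal $\delta$ is the union of the cones $\tau+\delta'$, where $\tau$ runs over the lifts of maximal cones of $\Delta_1$ contained in $\delta$.

Let $u$ be a generator of $\delta$. The facet $\beta_u=0$ of $\delta$ contains a facet of some $\tau+\delta'$, so it contains $\delta'$ or $\tau$. In the first case $\beta_u|_{N'}=0$. In the second case $\beta_u|_{N'}$ belongs to the dual basis of $\delta'$, by (∗). Thus, as $w$ runs over the generators of $\delta'$, the numbers $\beta_u(w)$ are $0$ or $1$, and at most one is $1$. This proves part 2. The set $I_w$ generates the smallest cone of $\Delta$ containing $w$, so it is independent of $\delta$.

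By (1), a cone of $\Delta$ lies in $\Gamma$ exactly when it meets $N'_{\mathbb R}$ only in $0$. This means that it contains no $w$, which proves part 3.

Finally, the only subdivisions in part 4 that affect $\delta$ are those along the disjoint sets $I_w$ with $w\in\delta'$. The resulting maximal cones are obtained by replacing one element of each such $I_w$ by $w$. By (∗), every $\tau+\delta'$ has this form. These cones cover $\delta$, so the two subdivisions of $\delta$ agree. ∎

**Corollary 3.2.** *If $X_{\Sigma_1}$ and $X_{\Sigma'}$ have the factorization property, so does $X_{\Sigma_1\ltimes\Sigma'}$.*

*Proof.* Subdivide $\Delta$ to $\Delta_1\ltimes\Delta'$. Then lift sequences of star subdivisions from $\Delta_1$ to $\Sigma_1$ and from $\Delta'$ to $\Sigma'$. ∎

Call a smooth complete fan *splitting* if its generators can be partitioned into classes, each of size at least two, such that a set of generators spans a cone exactly when it contains no class. Fans of generalized Bott manifolds are splitting [KLSS, §4]. A maximal cone of a splitting fan omits one generator from each class. So a splitting fan of dimension $n$ has at most $2n$ rays.

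**Proposition 3.3.** *In Proposition 3.1, if $\Delta$ is splitting, then so are $\Delta_1$ and $\Delta'$.*

*Proof.* Fix a generator $w$ of $\Delta'$ and a maximal cone $\delta\ni w$. For $a\in I_w$, let $\delta_a$ be the neighbour of $\delta$ across the facet opposite $a$. It contains all generators of $\delta'$ except $w$. Hence $\delta_a'$ is the neighbour of $\delta'$ across the facet opposite $w$. Its remaining generator $\bar w$ is independent of $a$.

We have $I_{\bar w}\subset\delta_a$ for all $a\in I_w$, so
$$I_{\bar w}\cap I_w=\emptyset .$$
Also $I_{\bar w}\not\subset\delta$. Thus $I_{\bar w}\setminus\delta$ consists of the one generator that $\delta$ omits from the class of $a$. This set is independent of $a$, so $I_w$ lies in a single class $K$.

Suppose that $v\ne w$ and $I_v\cap I_w\neq\emptyset$. Then $I_v\subset K$, and $v,w$ lie in no common cone. In particular $I_w\not\subset I_v$. Choose $a\in I_w\setminus I_v$. Then $I_v\subset K\setminus\{a\}\subset\delta_a$, while $v\notin\delta$. This forces $v=\bar w$, a contradiction. So all the sets $I_w$ are pairwise disjoint.

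For any $c\in K\setminus I_w$ we may choose $\delta$ to omit $c$, and then $c\in I_{\bar w}$. Hence each class either meets no $I_w$, or is partitioned by at least two of them.

A set of generators $w$ spans a cone of $\Delta'$ exactly when the union of the $I_w$ contains no class. So $\Delta'$ is splitting. By part 3 of Proposition 3.1, $\Delta_1$ is splitting too. Its classes are the projections of the untouched classes and of the sets $I_w$ with $|I_w|\ge2$. ∎

## 4. Weyl fans of types $\mathsf A$, $\mathsf B$, $\mathsf C$ and $\mathsf G_2$

A complete fan coarsens $\Sigma(R)$ exactly when all its walls lie in root hyperplanes. Roots are primitive in the root lattice. So for a smooth coarsening, all the forms $\beta_u$ are roots.

Call an edge $\{u,v\}$ *admissible* if $\beta_u-\beta_v$ is a root for every maximal cone containing it. Subdividing an admissible edge gives another smooth coarsening of $\Sigma(R)$.

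**Proposition 4.1.** *If $R$ has type $\mathsf A$, $\mathsf B$, $\mathsf C$ or $\mathsf G_2$, then $\Sigma(R)$ is obtained from any smooth coarsening $\Delta$ by star subdivisions of edges.*

Type $\mathsf A$ goes back to [M], where cones are encoded by preposets. We use the signed graphs of [Z].

*Proof.* In dimension two, every smooth refinement of a smooth fan is a sequence of star subdivisions [CLS, §10.4]. This covers $\mathsf G_2$.

In the other types it suffices to find an admissible edge whenever $\Delta\neq\Sigma(R)$, since each subdivision adds one of the finitely many rays of $\Sigma(R)$. Use coordinates $x_1,\dots,x_n$ in which the roots are as follows.

| Type | Roots | Index of the root lattice in $\mathbb Z^n$ |
|---|---|---|
| $\mathsf A_n$ | $x_i-x_j,\ \pm x_i$ | 1 |
| $\mathsf B_n$ | $\pm x_i\pm x_j,\ \pm x_i$ | 1 |
| $\mathsf C_n$ | $\pm x_i\pm x_j,\ \pm2x_i$ | 2 |

To a maximal cone $\delta$ attach a graph on $\{1,\dots,n\}$. For each generator $u$, it has an *arc* $e_u$ joining the indices that occur in $\beta_u$. This arc is a loop if only one index occurs.

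Since the $\beta_u$ form a basis, each component contains exactly one cycle. Expansion along leaves shows that a component has determinant $\pm1$ if its cycle is a loop $\pm x_i$, and $\pm2$ otherwise. So in types $\mathsf A$ and $\mathsf B$ every component is a tree with one loop. In type $\mathsf C$ the graph is connected.

**Step 1: long cycles in type $\mathsf C$.** Solve the equations $\beta_v(u)=\delta_{uv}$. If $e_u$ lies on the cycle, all coordinates of $u$ are $\pm\frac12$. Otherwise $u$ has integer coordinates.

Suppose that $\Delta$ has an edge with two half-integral generators. Among such edges choose $\{u,v\}$ for which
$$A(u,v)=\{i:u_i=v_i\}$$
has the least size. Let $\delta$ be any maximal cone containing this edge. Deleting $e_u$ and $e_v$ leaves two trees. On each of them $v=\pm u$. As $v\ne\pm u$, one of the trees has vertex set $A(u,v)$.

Suppose that this tree contains another arc $e_w$ of the cycle. That arc cuts it into a part $A'$ between $e_u$ and $e_w$, and a part $A''$ between $e_w$ and $e_v$. The set $A(u,w)$ is either $A'$ or its complement. In the latter case $w=u=v$ on $A''$, so $A(w,v)=A''$. Both cases contradict minimality.

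Hence $e_u$ and $e_v$ have a common endpoint $i\in A(u,v)$. Since $\beta_u(u)=\beta_v(v)=1$, the coefficient of $x_i$ in both roots is $2u_i=2v_i$. Thus $\beta_u-\beta_v$ is a nonzero form $\pm x_j\pm x_k$, possibly with $j=k$. This is a root of $\mathsf C_n$, so the edge is admissible.

We may now assume, in all three types, that every component of every graph is a tree with one loop. Root each tree at its loop.

Let $S(u)$ be the support of $u$. It is the set of vertices below $e_u$, or the whole component if $e_u$ is a loop. In any one cone, the supports are distinct, and any two are nested or disjoint. The *parent* of $u$ in a maximal cone is the generator with the smallest support strictly containing $S(u)$. It exists unless $e_u$ is a loop.

If $S(u)\subsetneq S(v)$, the restriction of $v$ to $S(u)$ is a nonzero multiple of $u$. Call the edge $\{u,v\}$ *opposed* if this multiple is negative. This depends only on the vectors $u$ and $v$.

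Suppose that $v$ is the parent of $u$, and let $p$ be the top vertex of $S(v)$. The coefficient of $x_p$ in $\beta_v$ has the sign of $v_p$. From $\beta_u(u)=1$ and $\beta_u(v)=0$ we get
$$\text{coefficient of }x_p\text{ in }\beta_u=\begin{cases}\operatorname{sign}v_p&\text{if }\{u,v\}\text{ is opposed},\\-\operatorname{sign}v_p&\text{otherwise.}\end{cases}\tag{3}$$
The table also shows:

> (†) If two distinct roots have only the variable $x_p$ in common, and its coefficients have the same sign, then their difference is a root.

**Step 2: opposed edges.** Suppose that an opposed edge exists. Choose one, with $S(u)\subset S(v)$, for which $|S(v)\setminus S(u)|$ is least.

Consider any maximal cone containing it. If this cone had a generator $w$ with $S(u)\subsetneq S(w)\subsetneq S(v)$, then one of $\{u,w\}$ and $\{w,v\}$ would be opposed, contrary to minimality. So $v$ is the parent of $u$ in every such cone. By (3) and (†), the edge is admissible.

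**Step 3: disjoint supports.** Assume that no edge is opposed. In type $\mathsf A$, each generator is $\pm$ the indicator vector of its support, and so it has the same sign as its parent.

Call an edge *separated* if its generators have disjoint supports and, in type $\mathsf A$, the same sign. Suppose that one exists, and choose it with $|S(u)|+|S(v)|$ greatest. Consider any maximal cone containing it.

If $u$ has a parent $w$, then $S(w)\supset S(v)$, since otherwise $\{w,v\}$ would be a larger separated edge. By symmetry, either $u$ and $v$ have the same parent, or both $e_u$ and $e_v$ are loops.

In the first case $\beta_u-\beta_v$ is a root, by (3) and (†). The second case does not occur in type $\mathsf C$. It gives $\beta_u-\beta_v=\pm x_i\pm x_j$ in type $\mathsf B$, and $\pm(x_i-x_j)$ in type $\mathsf A$. So the edge is admissible.

**Step 4: the remaining case.** Suppose that no edge is opposed or separated. In types $\mathsf B$ and $\mathsf C$, the supports in a maximal cone form a full chain, and the signs agree. Such a cone is a Weyl chamber.

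In type $\mathsf A$, the supports form a positive chain and a negative chain on complementary sets. The cone is then
$$x_{i_1}\ge\dots\ge x_{i_k}\ge0\ge x_{i_{k+1}}\ge\dots\ge x_{i_n},$$
again a chamber. Hence $\Delta=\Sigma(R)$. ∎

## 5. Proof of Theorem A

Part (1) follows by induction on $m$ from Lemmas 2.1 and 2.2, Corollary 3.2 and Proposition 4.1. Part (2) rests on the following example.

**Lemma 5.1.** *For $R=\mathsf D_4$ or $\mathsf F_4$, there is a smooth coarsening $\Delta_0\ne\Sigma(R)$ such that no nontrivial star subdivision of $\Delta_0$ coarsens $\Sigma(R)$.*

*Proof.* Take the root lattice to be $M=\{x\in\mathbb Z^4:\sum x_i\text{ is even}\}$. The roots are its vectors of squared length $2$ for $\mathsf D_4$, and of squared length $2$ or $4$ for $\mathsf F_4$. Put
$$a_1=e_2-e_3,\qquad a_2=e_3-e_1,\qquad a_3=e_1-e_2,$$
and
$$(b_1,b_2,b_3)=\begin{cases}(e_1+e_4,\ e_2-e_4,\ -e_1-e_2)&\text{for }\mathsf D_4,\\ (2e_1,\ (-1,1,-1,1),\ (-1,-1,1,-1))&\text{for }\mathsf F_4.\end{cases}$$
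These are roots, with $\sum a_i=\sum b_i=0$ and $a_i\perp b_i$. The vectors $a_1,a_2,b_1,b_2$ have determinant $\pm2$, so they form a basis of $M$.

The six root hyperplanes therefore cut out a smooth fan $\Delta_0$, which is the product of two hexagonal fans. It has $36$ maximal cones, so it is not $\Sigma(R)$.

Let $\gamma\in\Delta_0$ have dimension at least two. It suffices to find generators $u,v$ of $\gamma$ and a maximal cone containing $\gamma$ for which $\beta_u-\beta_v$ is not a root. This form is primitive, so its kernel is then not a root hyperplane.

If $\gamma$ contains generators $u,v$ from the same hexagon, then $\beta_u-\beta_v$ is $a_i-a_j$ or $b_i-b_j$ for some $i\ne j$. Its squared length is $6$ or $12$, so it is not a root.

Otherwise $\gamma$ has just two generators, $u$ from the first hexagon and $v$ from the second. In the four maximal cones containing $\gamma$, we have $\beta_u=\pm a_i$ for two values of $i$. Independently, $\beta_v=\pm b_j$ for two values of $j$. So one of these cones has $i=j$. There $\beta_u-\beta_v$ has squared length $4$ for $\mathsf D_4$ and $6$ for $\mathsf F_4$. Again it is not a root. ∎

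Now let $R_l$ have type $\mathsf D$, $\mathsf E$ or $\mathsf F_4$, and let $J_l=\emptyset$. Then $\Phi_l$ is the inclusion of $(N_l)_{\mathbb R}$. Choose a subdiagram $K$ of type $\mathsf D_4$ or $\mathsf F_4$.

Let $\Delta_l$ be the smooth fan cut out by the six roots of Lemma 5.1 and the simple roots outside $K$. Let $\Sigma$ be the fan of $X$. Let $\Delta$ be obtained by replacing $\Sigma(R_l)$ with $\Delta_l$ in Lemma 2.2. It is a smooth coarsening of $\Sigma$.

With $C_j$ the dominant chamber of $R_j$, the cone
$$\tau=\operatorname{cone}(\varpi_k^\vee:k\notin K)+\sum_{j\ne l}C_j$$
belongs to both $\Delta$ and $\Sigma$. So it belongs to every intermediate fan. The quotient fans of $\Delta$ and $\Sigma$ at $\tau$ are $\Delta_0$ and $\Sigma(R_K)$.

Consider a star subdivision along $\gamma$ that preserves $\tau$. If $\gamma+\tau$ is a cone of the fan, it induces the star subdivision of the quotient fan along the image of $\gamma$. Otherwise it leaves the quotient fan unchanged.

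A sequence of star subdivisions from $\Delta$ to $\Sigma$ would thus give one from $\Delta_0$ to $\Sigma(R_K)$. This contradicts Lemma 5.1, and Lemma 2.1 completes the proof. ∎

## 6. Weyl fans from products of lines

Although types $\mathsf D$ and $\mathsf F_4$ lack the factorization property, suitable morphisms do factor.

**Proposition 6.1.** *If $R$ is irreducible of rank $n$ and not of type $\mathsf E$, then $\Sigma(R)$ is obtained from a fan of $(\mathbb P^1)^n$ by star subdivisions of edges.*

*Proof.* In types $\mathsf A,\mathsf B,\mathsf C,\mathsf G_2$, apply Proposition 4.1 to the fan cut out by the simple roots.

**Type $\mathsf D$.** Since $\mathsf D_3=\mathsf A_3$, it suffices to obtain $\Sigma(\mathsf D_{k+1})$ from the product of $\Sigma(\mathsf D_k)$ and the fan of $\mathbb P^1$, for $k\ge3$.

Use coordinates $(x_1,\dots,x_k,t)$. The root lattice of $\mathsf D_{k+1}$ is the direct sum of that of $\mathsf D_k$ and $\mathbb Z(t-x_1)$. So the roots of $\mathsf D_k$ together with $t-x_1$ cut out this product fan. We must insert the other hyperplanes $t=\pm x_i$.

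Let $y_1\ge\dots\ge y_{k-1}\ge|y_k|$ be the coordinates of the dominant $W(\mathsf D_k)$-conjugate of $x$. For a generator $u$ of $\Sigma(\mathsf D_k)$, let $\chi_u$ be the piecewise linear function equal to $1$ at $u$ and $0$ at the other generators. Say that $u$ has type $i$ if it is conjugate to $\varpi_i^\vee$. On any chamber containing such a $u$, we have $\chi_u=y_i-y_{i+1}$ if $i<k$, and $\chi_u=y_{k-1}+y_k$ if $i=k$.

We use the standard description of minuscule weights by order ideals [P]. Consider the poset
$$H:\quad q_1<\dots<q_{k-2}<\{p_{k-1},p_k\}<r_{k-2}<\dots<r_1,$$
in which only $p_{k-1}$ and $p_k$ are incomparable. The type of an element is its subscript. On a fixed chamber, assign to each ideal of $H$ the function $-y_1+\sum\chi_u$, with one summand of the matching type for each element of the ideal. This is a bijection from the ideals onto the $2k$ functions $\pm y_i$, which are the functions $\pm x_i$.

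Let $\mathcal H$ be the set of pairs $(u,h)$, where $u$ is a generator and $h\in H$ has the same type. Give it the order generated by $(u,h)<(v,h')$ whenever $h<h'$ and $u,v$ lie in a common chamber. This is a partial order, since projection to $H$ is strictly increasing. Each chamber gives a copy of $H$ in $\mathcal H$, and a subset of $\mathcal H$ is an ideal exactly when it meets each copy in an ideal.

For an ideal $I\subset\mathcal H$, put
$$f_I=-y_1+\sum_{(u,h)\in I}\chi_u .$$
On each chamber, $f_I$ is one of the functions $\pm x_i$.

Moreover $x_1=f_{I_0}$ for some ideal $I_0$. To see this, note that $x_1$ determines an ideal of $H$ on each chamber. If the chamber contains $u$, this ideal contains exactly the lowest $x_1(u)+y_1(u)$ elements of the type of $u$. So these ideals are compatible.

Choose a maximal chain of ideals of $\mathcal H$ through $I_0$, and go up the chain from $I_0$. Each step replaces a function $f$ by some $f+\chi_u$. At that step, subdivide the edge $\{(u,f(u)),\,e_t\}$. Over each chamber containing $u$, this cuts the cone $t\ge f$ along $t=f+\chi_u$. It changes no other maximal cone. Then go down the chain from $I_0$ in the same way, using $-e_t$.

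Over each chamber, all the hyperplanes $t=\pm x_i$ are now present except one of $t=\pm y_k$. Let $u,v$ be the generators of the chamber with types in $\{k-1,k\}$, named so that the element of $\mathcal H$ over $u$ enters the chain first. This choice depends only on the pair $\{u,v\}$. Put
$$s=t+y_{k-1},\qquad a=\chi_u,\qquad b=\chi_v.$$
The walls $s=0$, $s=a$ and $s=a+b$ are present. The missing hyperplane is $s=b$.

Let $U$ be the generator over $u$ with $s=1$, and let $V$ be the generator over $v$ with $s=0$. At $U+V$ we have $0<s<a+b$. So the maximal cones containing the edge $\{U,V\}$ are exactly
$$0\le s\le a\qquad\text{and}\qquad a\le s\le a+b,$$
taken over the chambers containing $u$ and $v$.

In each of these cones, $s-b$ is $1$ at $U$, is $-1$ at $V$, and vanishes at the other generators. Subdividing $\{U,V\}$ therefore inserts precisely the missing hyperplane over these chambers. Each chamber contains exactly one such pair $\{u,v\}$. Doing this for all pairs gives $\Sigma(\mathsf D_{k+1})$.

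**Type $\mathsf F_4$.** The short roots form a system $\mathsf D_4$ with the same root lattice. In a $\mathsf D_4$-chamber, let $u_1,u_2,u_3$ be the generators belonging to the three leaves of the diagram, labelled $W(\mathsf D_4)$-equivariantly.

The differences of the three corresponding simple roots are long roots of $\mathsf F_4$. They cut the chamber into $6=|W(\mathsf F_4)|/|W(\mathsf D_4)|$ pieces. So $\Sigma(\mathsf F_4)$ is obtained by barycentric subdivision of all the faces $\operatorname{cone}(u_1,u_2,u_3)$. This is achieved by subdividing, in order, the $W(\mathsf D_4)$-orbits of the edges
$$\{u_1,u_2\},\qquad\{u_1+u_2,u_3\},\qquad\{u_1,u_3\},\qquad\{u_2,u_3\}.\qquad ∎$$

## 7. Proofs of Theorem B and Corollary C

The implications (a)⇒(b)⇒(c) are clear.

### (c) implies (d)

By Lemma 2.1, the fan of $X$ has a splitting coarsening. Apply Propositions 3.1 and 3.3 repeatedly. For each $l$ we obtain a splitting coarsening $\Delta_l$ of $\Sigma(R_l)$ on whose cones $\Phi_l$ is linear.

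Fix $l$ with $J=J_l\ne\emptyset$. Write $R=R_l$, and let $n$ be its rank. Then $\Delta_l$ has at most $2n$ rays.

By Lemma 2.2, no cone of $\Delta_l$ contains both $wC$ and $ws_iC$ with $i\in J$. The chambers in a maximal cone are connected by galleries inside that cone. So $\sum_{i\in J}\psi_i$ is linear on each cone. Hence $\Delta_l$ refines the outer normal fan of the full-dimensional polytope
$$P=\operatorname{conv}(W\lambda),\qquad\lambda=\sum_{i\in J}\varpi_i.$$
In particular $P$ has at most $2n$ facets.

The facet normals form a union of $W$-orbits of fundamental coweights. Each such orbit spans the space and sums to zero, so it has at least $n+1$ elements. There is therefore just one orbit. The possible orbit sizes are as follows.

* In $\mathsf A_n$: $\binom{n+1}k$ for $1\le k\le n$.
* In $\mathsf B_n$ and $\mathsf C_n$: $2^k\binom nk$ for $1\le k\le n$.
* In $\mathsf D_n$: $2^k\binom nk$ for $1\le k\le n-2$, and $2^{n-1}$.
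* In $\mathsf G_2,\mathsf F_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$: at least $6,24,27,56,240$, respectively.

Only two cases remain.

*Case 1: $R=\mathsf A_n$ and the orbit has $n+1$ elements.* Then $P$ is a simplex, so $|W\lambda|=n+1$. Hence $J=\{1\}$ or $J=\{n\}$.

*Case 2: the orbit consists of an orthogonal basis and its negatives, and $R$ is $\mathsf A_3$, $\mathsf B_n$, $\mathsf C_n$ or $\mathsf D_n$.* These are then all the rays of $\Delta_l$, so $\Delta_l$ is the fan of orthants. It is smooth, so the root lattice has a basis of pairwise orthogonal roots.

In the standard normalization, the root lattices of $\mathsf A_3$, $\mathsf C_n$ and $\mathsf D_n$ have Gram determinant $4$. But $n\ge3$ orthogonal roots have Gram determinant at least $2^n>4$. So $R=\mathsf B_n$, and the basis consists of short roots.

For $i\in J$, the wall between $C$ and $s_iC$ lies in a wall of $\Delta_l$. Hence $\alpha_i$ is short, and $J=\{n\}$.

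### (d) implies (c), and implies (a) outside type $\mathsf E$

For each $l$ we choose the fan $\Delta_l$ of a Bott manifold, such that $\Delta_l$ coarsens $\Sigma(R_l)$ and $\Phi_l$ is linear on its cones.

* If $J_l=\emptyset$, take the fan of $(\mathbb P^1)^n$ from Proposition 6.1. In type $\mathsf E$, take the fan cut out by the simple roots.
* For $(\mathsf B_n,\{n\})$, take the fan of coordinate orthants. The function $\psi_n=\frac12\sum(|x_i|-x_i)$ is linear on its cones.
* For $(\mathsf A_n,\{1\})$, use coordinates $x_0=0,x_1,\dots,x_n$, so that $\psi_1=\max(x_0,\dots,x_n)$. Take the cones defined by the signs of
$$x_k-\max(x_0,\dots,x_{k-1}),\qquad1\le k\le n.$$
By induction on $k$, these form the fan of a tower of toric $\mathbb P^1$-bundles, and $\max(x_0,\dots,x_k)$ is linear on its cones. All walls lie in root hyperplanes. The case $(\mathsf A_n,\{n\})$ follows by the diagram automorphism.

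The fan $[\Delta_1,\dots,\Delta_m]$ coarsens the fan of $X$. Its variety is a Bott manifold. Indeed, twisting by a principal torus bundle takes the projectivization of a sum of two equivariant line bundles to the projectivization of a sum of two line bundles. This proves (c).

If no stage has type $\mathsf E$, Propositions 4.1 and 6.1 give edge subdivisions from each $\Delta_l$ to $\Sigma(R_l)$. Lifting them proves (a). ∎

### Proof of Corollary C

Let $B_j=\mathbb P(V_j)$ be a generalized Bott tower. Its associated tower is $F_j=\mathcal F\ell(q_{j-1}^*V_j)$, where $q_j:F_j\to B_j$ sends a flag to its line [KLSS, §4]. Number the nodes so that node $1$ corresponds to that line. The group $q_j^*\operatorname{Pic}B_j$ is generated by the $\mathcal D_{l,1}$ with $l\le j$. So an associated tower has $J_l\subset\{1\}$ for all $l$.

Conversely, suppose that $J_l\subset\{1\}$ for all $l$, and that $q_{j-1}:F_{j-1}\to B_{j-1}$ has been constructed. Write $F_j$ as the flag bundle of a sum of line bundles whose last summand is trivial. The summands are associated to characters of $\mathcal P_j$, so they lie in the span of the $\mathcal D_{l,1}$. The sum is therefore $q_{j-1}^*V_j$ for a split bundle $V_j$ on $B_{j-1}$. Put $B_j=\mathbb P(V_j)$. By induction, the tower is associated.

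Rewriting $\mathcal F\ell(V)$ as $\mathcal F\ell(V^*)$ at stage $l$ reverses the numbering of its nodes. It does not change $X$ or the other twisting sets. So the condition in Corollary C is equivalent to (d), and Theorem B applies. ∎
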